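# Stokes flow with Navier slip on a wedge: well-posedness without exceptional exponents and the sharp range of $W^{2,p}$ regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the time-dependent Stokes system with inhomogeneous Navier conditions and an arbitrary bounded Lipschitz friction coefficient on a plane wedge of angle $\omega$. The result holds for every $p\in(1,\infty)$ if the wedge is convex, and for $|1-2/p|<\pi/\omega$ if it is not. In this range, maximal $W^{2,p}$ regularity holds exactly when $3-2/p<\pi/\omega$ or $\omega=\pi/2$. Beyond the threshold we compute the singular part of the solution. This removes the restriction on the friction coefficient and the excluded exponents from a theorem of Köhne, Saal and Westermann. It also shows that their $W^{2,p}$ assertion is false beyond the threshold.

## 1. Introduction and results

### 1.1 The problem

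Let $G=\{r>0,\ 0<\theta<\omega\}\subset\mathbb R^2$, with $\omega\in(0,2\pi)$ and $\omega\ne\pi$. Its edges are $\Gamma_1=\{\theta=0\}$ and $\Gamma_2=\{\theta=\omega\}$, and $\Gamma=\Gamma_1\cup\Gamma_2$. Let $J=(0,T)$ with $T<\infty$, let $1<p<\infty$, and put
$$\kappa=\pi/\omega,\qquad \beta=3-2/p .$$

We write $v^\perp=(-v^2,v^1)$ and $\operatorname{curl}v=\partial_1v^2-\partial_2v^1$. The outer normal is $\nu$, and the tangent $\tau$ is fixed by $\tau^\perp=\nu$. The trace of a function $\varphi$ on $\Gamma_j$, as a function of $r$, is $\varphi_j$. Function spaces on $\Gamma$ are taken edge by edge.

We consider
$$
\begin{aligned}
\partial_tu-\Delta u+\nabla\Pi&=f, & \operatorname{div}u&=g &&\text{in }J\times G,\\
\operatorname{curl}u+a\,u\cdot\tau&=b, & u\cdot\nu&=h &&\text{on }J\times\Gamma,
\end{aligned}
\qquad u(0)=u_0. \tag{1}
$$
The Navier condition $\alpha u\cdot\tau-\tau^TD_\pm(u)\nu=\ell$ of [KSW24] has this form. One takes $(a,b)=(2\alpha,\,2\ell+2\partial_\tau h)$ for $D_+$ and $(a,b)=(-2\alpha,-2\ell)$ for $D_-$; see [KSW24, §4.2].

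The classical solution space and boundary spaces are
$$\mathbb E=\mathbb E_u\times L^p(J;\widehat W^{1,p}(G)),\qquad \mathbb E_u=W^{1,p}(J;L^p(G))\cap L^p(J;W^{2,p}(G)),$$
$$\mathbb F_\nu=W_p^{1-\frac1{2p}}(J;L^p(\Gamma))\cap L^p(J;W_p^{2-\frac1p}(\Gamma)),\qquad 
\mathbb F_\tau=W_p^{\frac12-\frac1{2p}}(J;L^p(\Gamma))\cap L^p(J;W_p^{1-\frac1p}(\Gamma)).$$
Here $\widehat W^{1,p}$ is the space of functions with gradient in $L^p$, modulo constants.

### 1.2 Earlier results

Maier and Saal [MS] treated homogeneous perfect slip ($a=0$) on convex wedges and obtained $W^{2,p}$ regularity for $p$ close to $1$. Köhne, Saal and Westermann [KSW21] asserted this regularity for all $p$.

Building on that, [KSW24, Theorem 1.2] asserts unique solvability of (1) in $\mathbb E$ for compatible data, provided that:

- $\omega<\pi$;
- $a\in BUC^1(\Gamma)$ is independent of time and vanishes at the vertex;
- $p\notin\{\frac{2\omega}{3\omega-\pi},\frac{2\omega}{3\omega-2\pi},\frac32,2,3\}$.

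The first two excluded values correspond to $\beta=\kappa$ and $\beta=2\kappa$. This is the strongest statement on (1) known to me.

Friction that does not vanish at the vertex is treated in [BG+] for the stationary system, in weighted $L^2$ spaces on convex wedges. That paper anticipates a resonance at the exponent $\kappa-1$. Related contact-point problems are studied in [GT] and, for small angles, in [GK+].

### 1.3 Data

We assume only that $a\in W^{1,\infty}(J\times\Gamma)$. Thus $a$ may depend on time, change sign and jump at the vertex. Since $\tau_1,\tau_2$ are linearly independent, the equations
$$A(t,x)\cdot\tau_j=a_j(t,|x|),\qquad j=1,2,$$
define a bounded Lipschitz vector field $A$ on $J\times G$. Put
$$z[u]=\operatorname{curl}u+A\cdot u,\qquad \tilde b=b+(A\cdot\nu)h .$$
Given $u\cdot\nu=h$, the Navier condition says that $z[u]=\tilde b$ on $\Gamma$.

For functions of $(t,r)$ we write
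$$\varphi\approx\psi\quad\text{if}\quad \int_0^T\!\!\int_0^1|\varphi-\psi|^p\,r^{1-p}\,dr\,dt<\infty .$$

We call the data **compatible** if $f\in L^p(J;L^p)$, $g\in L^p(J;W^{1,p})$, $h\in\mathbb F_\nu$, $b\in\mathbb F_\tau$, $u_0\in W_p^{2-2/p}(G)$, and the following hold.

**(C1)** The functional $F(t)\varphi=(h(t),\varphi)_\Gamma-(g(t),\varphi)_G$ belongs to $W^{1,p}(J;\widehat W^{1,p'}(G)')$, and $F(0)\varphi=(u_0,\nabla\varphi)_G$.

**(C2)** $\int_0^T t^{(1-p)/2}\|\tilde b-z[U]\|^p_{L^p(\Gamma)}\,dt<\infty$, where $U\in\mathbb E_u$ and $U(0)=u_0$.

**(C3)** $\tilde b_1\approx\tilde b_2$.

For $\omega=\pi/2$ we shall also meet the condition

**(C4)** $b_1-a_1h_2\approx\partial_rh_2-\partial_rh_1$.

The data norm is the sum of the norms of $f,g,h,b,u_0,F$ and the $p$-th roots of the integrals in (C2) and (C3). Here $U$ is given by a fixed bounded extension operator.

These conditions are necessary for a solution in $\mathbb E$, and (C2) does not depend on $U$; see §2 and §5. Condition (C2) is automatic for $p<3$ and is an equality of initial values for $p>3$. Conditions (C3) and (C4) are automatic for $p<2$ and are equalities of vertex values for $p>2$.

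In the setting of [KSW24], all four follow from the conditions listed there, with one exception. For $p<2$ that list omits the weak form of $\operatorname{div}u_0=g(0)$, which is part of (C1) and is necessary.

### 1.4 Results

Let $\mathbb S$ be the space of pairs $(u,\Pi)$ with
$$u\in W^{1,p}(J;L^p),\qquad \operatorname{div}u,\ z[u]\in L^p(J;W^{1,p}),\qquad \Pi-A^\perp\!\cdot u\in L^p(J;\widehat W^{1,p}).$$
It contains $\mathbb E$. In $\mathbb S$ the Navier condition means $z[u]|_\Gamma=\tilde b$, and $u\cdot\nu=h$ means
$$(u,\nabla\varphi)_G+(\operatorname{div}u,\varphi)_G=(h,\varphi)_\Gamma\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^2). \tag{2}$$
We shall see that solutions are $W^{2,p}$ away from the vertex, so both conditions also hold as ordinary traces.

Except in Theorem 3, we assume
$$|1-2/p|<\kappa. \tag{H}$$
**For a convex wedge, (H) holds for every $p\in(1,\infty)$.**

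**Theorem 1.** For all compatible data, (1) has a unique solution in $\mathbb S$. Its norm is bounded by a constant times the data norm.

Fix a smooth function $\chi(r)$ equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. For $k\ge1$ put
$$\psi_k=r^{k\kappa}\sin k\kappa\theta,\qquad s_k=\nabla^\perp(\chi\psi_k),\qquad \hat s_k=\nabla^\perp\big(\chi\,(1+e(t)\cdot x)\,\psi_k\big),\qquad e(t)=\tfrac12A(t,0)^\perp .$$

**Theorem 2.** The solution of Theorem 1 has the following properties.

**(a)** If $\omega\notin\frac\pi2\mathbb Z$ and $\beta\notin\kappa\mathbb Z$, then
$$u=u_{\rm reg}+\sum_{0<k\kappa<\beta}c_k(t)\,\hat s_k,\qquad u_{\rm reg}\in L^p(J;W^{2,p}),\qquad c_k\in W_p^{(\beta-k\kappa)/2}(J),$$
with norms controlled by the data. The solution lies in $\mathbb E$ if and only if all $c_k$ vanish. In particular it always does when $\beta<\kappa$.

**(b)** If $\omega=\pi/2$, the solution lies in $\mathbb E$ if and only if (C4) holds.

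**(c)** If $\omega\ne\pi/2$ and $\beta\ge\kappa$, then for every $a$ there are compatible data with no solution in $\mathbb E$.

**(d)** Let $\omega\notin\frac\pi2\mathbb Z$. The a priori estimate $\|(u,\Pi)\|_{\mathbb E}\le C\|\text{data}\|$ for solutions in $\mathbb E$ holds if and only if $\beta\notin\kappa\mathbb Z$.

**(e)** We have $\Delta u,\nabla\Pi\in L^p(J\times G)$ for all compatible data if and only if $\beta<\kappa+1$ or $a_1(\cdot,0)=a_2(\cdot,0)=0$.

Parts (a)–(c) give the sharp form of the theorem of [KSW24].

**Corollary.** Let $0<\omega<\pi$, $1<p<\infty$ and $a\in W^{1,\infty}(J\times\Gamma)$. Problem (1) is uniquely solvable in $\mathbb E$ for all compatible data (with (C4) if $\omega=\pi/2$) if and only if
$$\omega\le\frac\pi3,\qquad\text{or}\qquad\omega=\frac\pi2,\qquad\text{or}\qquad p<\frac{2\omega}{3\omega-\pi}.$$

In this range $a$ need not vanish at the vertex, and $p=\frac32,2,3$ are allowed. Outside it, Theorems 1 and 2(a) replace solvability in $\mathbb E$. Parts (d) and (e) identify the exact roles of the other two excluded exponents and of the vanishing of $a$.

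The next result has an elementary proof, independent of the rest of the paper.

**Theorem 3.** Let $a=0$ and $1<p<\infty$. Let $\mu=k\kappa\notin\mathbb Z$, with $k\ge1$ and $1-2/p<\mu\le\beta$. Put
$$\Psi=\chi\psi_k,\qquad f=\nabla^\perp(\Psi-t\Delta\Psi)\in L^p(J\times G),$$
and let all other data vanish. Then (1) has no solution in $\mathbb E$. In particular, if $\pi<\omega<2\pi$, solvability in $\mathbb E$ fails for every $p$.

For example, let $\omega=3\pi/4$, $p=4$ and $k=1$. Then $f$ is bounded, solenoidal, tangential and of bounded support. This contradicts [KSW24, Theorem 1.2], and also [KSW21, Corollary 1], on which that theorem rests. We use neither statement.

**Method.** Modifying the vorticity by a multiple of the velocity is familiar from the inviscid limit on smooth domains; compare [CMR]. Here we pair it with the modified pressure $\Pi-A^\perp\!\cdot u$. Identity (4) below then makes friction a lower-order term without any estimate of $\nabla u$. The corner analysis follows Kondrat'ev [Ko]. Replacing vertex values by radial averages is a device of Maz'ya and Plamenevskii; see [MR].

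## 2. Tools

We use three standard facts.

**(F1) Traces** ([Am], [DHP]). If $U\in\mathbb E_u$, then $U|_\Gamma\in\mathbb F_\nu\subset\mathbb F_\tau$, $\nabla U|_\Gamma\in\mathbb F_\tau$ and $U(0)\in W_p^{2-2/p}$. The last map has a bounded right inverse. On the half-plane $\{x_2>0\}$ with $t\in\mathbb R$, the map $w\mapsto\partial_2w|_{x_2=0}$ from $\mathbb E_u$ to $\mathbb F_\tau$ has a bounded right inverse.

**(F2) Gluing** ([Gr, §§1.4–1.5], [Am]). Let $0<s<1$ and let $v,w\in W_p^s(\mathbb R_+;X)$, with $X$ a Banach space. The function equal to $v(r)$ for $r>0$ and to $w(-r)$ for $r<0$ lies in $W_p^s(\mathbb R;X)$ if and only if $\int_0^1\|v-w\|^pr^{-sp}dr<\infty$, with the corresponding equivalence of norms. The condition is automatic if $sp<1$, and means $v(0)=w(0)$ if $sp>1$. The same holds on bounded intervals.

**(F3)** If $w\in L^p(J;W^{1,p}(G))$, then $w_1\approx w_2$. Indeed, $|w_1-w_2|^p\le Cr^p\int_0^\omega|\nabla w|^p\,d\theta$.

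To see that (C2) is independent of $U$, extend the difference of two choices by zero to $t<0$ and apply (F1) and (F2). For a solution in $\mathbb E$, condition (C1) follows from (2), condition (C2) holds with $U=u$, and (C3) is (F3) for $z[u]$.

We also use that $C_c^\infty(\mathbb R^2)|_G$ is dense in $\widehat W^{1,p}(G)$. This follows by subtracting the mean over $G\cap\{R<r<2R\}$, cutting off at scale $R$, and using Poincaré's inequality.

A field is *tangential* if (2) holds with $h=0$. An *edge cutoff* is a smooth function on $\overline G$, bounded with all its derivatives, supported away from the vertex in a sector of opening less than $\pi$ that contains at most one edge. Multiplying by it transfers a problem to a half-plane or to the plane. Each function $1-\chi(r/\varepsilon)$ is a finite sum of edge cutoffs.

**Lemma 4.** Let $L^p_\sigma$ be the annihilator of $\nabla\widehat W^{1,p'}(G)$. Then $L^p(G)^2=L^p_\sigma\oplus\nabla\widehat W^{1,p}(G)$. The projections $\mathbb P$ onto $L^p_\sigma$ are bounded, and they are consistent for all $p$ satisfying (H).

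*Proof.* Map $G$ to the upper half-plane by $y=(x_1+ix_2)^\kappa$, and transform fields as 1-forms. This preserves gradients and the pairing $\int u\cdot v$. It maps $L^p(G)$ onto $L^p(|y|^\delta dy)$, where $\delta=(p-2)(1-1/\kappa)$.

Condition (H) is equivalent to $-2<\delta<2(p-1)$, that is, to $|y|^\delta\in A_p(\mathbb R^2)$. For $A_p$ weights the Helmholtz decomposition holds on $\mathbb R^2$, and the projection is the usual matrix of Riesz transforms ([FS], [Fr]). Restricting to fields that are symmetric under reflection gives the half-plane case. The formula does not depend on $p$. ∎

Fix $1<q<\infty$. For $\lambda\ge1$ put
$$\|v\|_\lambda=\|e^{-\lambda t}v\|_{L^q(J;L^p)},\qquad [v]_\lambda=\lambda^{1/2}\|v\|_\lambda+\|\nabla v\|_\lambda .$$
Let $\mathcal Z=L^q(J;W^{1,p})\cap W^{1,q}(J;W^{-1,p})$, where $W^{-1,p}=(W_0^{1,p'})'$.

**Lemma 5.** For $H\in L^q(J;W^{-1,p})$ there is a unique $y\in\mathcal Z$ with $\partial_ty-\Delta y=H$, $y|_\Gamma=0$ and $y(0)=0$. If $H=\operatorname{div}\Phi+\Phi_0$, then
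$$[y]_\lambda\le C\big(\|\Phi\|_\lambda+\lambda^{-1/2}\|\Phi_0\|_\lambda\big), \tag{3}$$
with $C$ independent of $\lambda$.

*Proof.* Let $L=1-\Delta$ be the Dirichlet realization in $L^p(G)$, with domain $D_p$. The Dirichlet heat semigroup is self-adjoint on $L^2$ and contractive on all Lebesgue spaces. By Lamberton's theorem [La] and the independence of maximal regularity from the time exponent, $L$ has maximal $L^q$ regularity on $\mathbb R_+$.

By transposition, $L$ extends to an isomorphism $L^p\to D_{p'}'$. This extension is similar to $L$, so it also has maximal regularity. Put $X_p=[L^p,D_p]_{1/2}$. Interpolation and duality show that
$$L:X_p\to X_{p'}'\qquad\text{and}\qquad(\partial_t+L)^{-1}:L^q(\mathbb R_+;X_{p'}')\to L^q(\mathbb R_+;X_p)$$
are bounded. We claim that $X_p=W_0^{1,p}$. Note that (H) is symmetric in $p$ and $p'$.

*The inclusion $W_0^{1,p}\subset X_p$.* Let $E$ be Stein's extension operator for the Lipschitz domain $\mathbb R^2\setminus\overline G$. The map $w\mapsto\big(w-E(w|_{\mathbb R^2\setminus\overline G})\big)|_G$ sends $L^p(\mathbb R^2)$ to $L^p(G)$ and $W^{2,p}(\mathbb R^2)$ to $W_0^{2,p}(G)\subset D_p$. Hence it sends $W^{1,p}(\mathbb R^2)$ to $X_p$. Apply it to extensions by zero.

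*The inclusion $X_p\subset W_0^{1,p}$.* Take $y$ in the dense subspace $L^{-1}C_c^\infty(G)$ of $X_p$. Then $y\in H_0^1\cap L^p$. The first inclusion, for $p'$, gives $\|Ly\|_{W^{-1,p}}\le C\|y\|_{X_p}$. So if $\eta=\chi$ or $\eta$ is an edge cutoff, the product rule gives
$$\Delta(\eta y)=\operatorname{div}\Phi+\Phi_0,\qquad \|\Phi\|_p+\|\Phi_0\|_p\le C\|y\|_{X_p},$$
with $\Phi,\Phi_0$ supported in $\operatorname{supp}\eta$.

For an edge cutoff, odd reflection and the isomorphism $1-\Delta:W^{1,p}(\mathbb R^2)\to W^{-1,p}(\mathbb R^2)$ bound $\|\eta y\|_{W^{1,p}}$.

For $\eta=\chi$ we may assume $\Phi_0=0$, since $\Phi_0=\operatorname{div}\big(re_\theta\int_0^\theta\Phi_0\,d\theta'\big)$. Then $\Phi^\perp-\nabla^\perp(\chi y)$ is curl free, hence a gradient, and $\nabla^\perp(\chi y)\in L_\sigma^{\min(p,2)}$. Thus $\nabla^\perp(\chi y)=\mathbb P\Phi^\perp$, and Lemma 4 bounds this in $L^p$. The claim follows.

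On $W_0^{1,p}$ the extension of $L$ is the distributional $1-\Delta$, as one sees by testing with $C_c^\infty(G)$. Extend $H$ by zero to $\mathbb R_+$ and solve for $e^{-t}y$. This gives existence, and (3) for $\lambda=1$. Uniqueness holds already in the larger space $D_{p'}'$. The scaling $(t,x)\mapsto(\lambda t,\sqrt\lambda\,x)$ gives (3) for all $\lambda$. ∎

## 3. Proof of Theorem 1

### 3.1 The modified equations

If $u$, $\operatorname{div}u$ and $\operatorname{curl}u$ lie in $L^p$, then $u\in W^{1,p}_{\rm loc}(G)$. Expanding both components gives
$$\nabla^\perp(A\cdot u)+\nabla(A^\perp\!\cdot u)=(\operatorname{div}u)A^\perp+(\operatorname{curl}u)A+Mu, \tag{4}$$
where $Mu=\sum_iu^i\big(\nabla^\perp A^i+\nabla(A^\perp)^i\big)$. The matrix $M$ is bounded.

Recall that $\Delta u=\nabla\operatorname{div}u+\nabla^\perp\operatorname{curl}u$. If $\operatorname{div}u=g$ and $z=z[u]$, then by (4) the momentum equation is equivalent to
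$$\partial_tu+\nabla Q=\nabla^\perp z+R(u,z), \tag{5}$$
where
$$Q=\Pi-A^\perp\!\cdot u-g,\qquad R(u,z)=f-gA^\perp-(z-A\cdot u)A-Mu .$$
The term $R$ contains no derivative of $u$ or $z$.

**Proposition 6.** Let $1<q<\infty$, $f\in L^q(J;L^p)$, $g\in L^q(J;W^{1,p})$, $h\in L^q(J;W_p^{2-1/p}(\Gamma))$ and $u_0\in L^p$. Assume (C1) with $W^{1,q}$ in time. Suppose that some $Z\in\mathcal Z$ satisfies
$$Z|_\Gamma=\tilde b,\qquad Z(0)=\operatorname{curl}u_0+A(0,\cdot)\cdot u_0 .$$
Then (1) has a unique solution in the space $\mathbb S$ formed with time exponent $q$. Its norm is controlled by those of $f,g,F,u_0,Z$.

*Proof.* By Lemma 4 there is a unique gradient field $\nabla\phi\in W^{1,q}(J;L^p)$ with $(\nabla\phi(t),\nabla\varphi)=F(t)\varphi$ for all $\varphi\in\widehat W^{1,p'}$. By (C1), $\nabla\phi(0)=(1-\mathbb P)u_0$.

Consider pairs $(u,z)\in W^{1,q}(J;L^p)\times L^q(J;W^{1,p})$ with $u(0)=u_0$. Map such a pair to $(u',z')$, where
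$$u'(t)=\nabla\phi(t)+\mathbb Pu_0+\int_0^t\mathbb P\big(\nabla^\perp z+R(u,z)\big)\,ds, \tag{6}$$
$$\partial_tz'-\Delta z'=\operatorname{curl}R(u,z)+\partial_t(A\cdot u),\qquad z'|_\Gamma=\tilde b,\qquad z'(0)=Z(0). \tag{7}$$
Lemma 5, applied to $z'-Z$, gives a unique $z'\in\mathcal Z$ solving (7).

Let $\delta$ denote the difference between two pairs. Young's inequality gives $\|\delta u\|_\lambda\le\lambda^{-1}\|\partial_t\delta u\|_\lambda$. Hence (6) and (3) give
$$\|\partial_t\delta u'\|_\lambda\le C\big([\delta z]_\lambda+\lambda^{-1}\|\partial_t\delta u\|_\lambda\big),\qquad
[\delta z']_\lambda\le C\lambda^{-1/2}\big([\delta z]_\lambda+\|\partial_t\delta u\|_\lambda\big).$$
In the complete metric $\lambda^{-1/4}\|\partial_t\delta u\|_\lambda+[\delta z]_\lambda$ the map has Lipschitz constant $C\lambda^{-1/4}$. For large $\lambda$ it therefore has a unique fixed point $(u,z)$, which satisfies the stated bound.

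Take the curl of (6). Since $\operatorname{curl}\mathbb P=\operatorname{curl}$, equation (7) gives
$$\partial_t\operatorname{curl}u=\Delta z+\operatorname{curl}R(u,z)=\partial_t(z-A\cdot u).$$
The initial values agree, so $z=z[u]$. Next, (6) gives $(u,\nabla\varphi)=F\varphi$, which means $\operatorname{div}u=g$ and (2). Finally, (5) holds with
$$\nabla Q=(1-\mathbb P)\big(\nabla^\perp z+R(u,z)\big)-\partial_t\nabla\phi\in L^q(J;L^p).$$
So we have a solution.

Conversely, let $(u,\Pi)$ be any solution in this class. Then $z[u]\in\mathcal Z$ and $(1-\mathbb P)u=\nabla\phi$. Applying $\mathbb P$ and curl to (5) shows that $(u,z[u])$ is a fixed point. This proves uniqueness. ∎

### 3.2 Construction of $Z$

Let $q=p$ and let the data be compatible. Put $d=\tilde b-z[U]|_\Gamma\in\mathbb F_\tau$. By (C3) and (F3), $d_1\approx d_2$.

Choose Cartesian coordinates in which $G=\{x_2>c|x_1|\}$, where $c=\cot(\omega/2)$. The shear $\Theta(x)=(x_1,x_2-c|x_1|)$ is a bi-Lipschitz map of $G$ onto the upper half-plane. By (F2), $d\circ\Theta^{-1}$ lies in the space $\mathbb F_\tau$ over $J\times\mathbb R$.

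Reflect this function evenly at $t=T$ and extend it by zero outside $(0,2T)$. By (C2) and (F2), the result lies in $\mathbb F_\tau$ over $\mathbb R\times\mathbb R$. By (F1) it is the trace of $\partial_2w$ for some $w\in\mathbb E_u$ on the half-plane. Replacing $w(t)$ by $w(t)-w(-t)$ preserves this trace for $t>0$ and makes $w(0)=0$. Put
$$Z=z[U]+(\partial_2w)\circ\Theta=z[U]+\partial_2(w\circ\Theta).$$
The first expression shows that $Z\in L^p(J;W^{1,p})$ and $Z|_\Gamma=\tilde b$. The second shows that $Z\in W^{1,p}(J;W^{-1,p})$, with the required initial value. Every step is bounded by the data norm, so Proposition 6 proves Theorem 1. ∎

## 4. Analysis at the vertex

In this section time is fixed, and all constants are uniform in $t$. Write $G_\rho=G\cap\{r<\rho\}$ and $S_k=\nabla^\perp\psi_k$. With $\xi=x_1+ix_2$ we have $S_k^1-iS_k^2=-k\kappa\,\xi^{k\kappa-1}$.

For $r<1$ we have $\operatorname{curl}\hat s_k=2e\cdot\nabla\psi_k$ and $A\cdot S_k=-A^\perp\!\cdot\nabla\psi_k$. Therefore
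$$z[\hat s_k]=\big(A(t,0)-A(t,x)\big)^\perp\!\cdot\nabla\psi_k+A\cdot\nabla^\perp\big((e\cdot x)\psi_k\big).$$
It follows that
$$|z[\hat s_k]|\le Cr^{k\kappa},\qquad |\nabla_{t,x}\,z[\hat s_k]|\le Cr^{k\kappa-1},\qquad |\nabla^j(\hat s_k-s_k)|\le Cr^{k\kappa-j}. \tag{8}$$
By (H), $r^{\kappa-1}\in L^p(G_2)$. So $s_k,\hat s_k\in L^p_\sigma$, while $z[\hat s_k]$ and $\hat s_k-s_k$ lie in $W^{1,p}$.

We use the annular means
$$\langle\varphi\rangle_r=\Big(r^{-2}\int_{G_{2r}\setminus G_r}|\varphi|^p\,dx\Big)^{1/p}.$$
By Fubini's theorem, for every real $\delta$,
$$\int_0^\infty\langle\varphi\rangle_r^p\,r^{\delta+1}\,dr=C_\delta\int_G|\varphi|^p|x|^\delta\,dx. \tag{9}$$

**Lemma 7.** Let $n\in\{1,2\}$ and $\gamma=n+1-2/p\notin\kappa\mathbb Z$. If $n=2$, assume also $\omega\notin\frac\pi2\mathbb Z$. Let $v\in L^p(G)^2$ be tangential, vanish for $r>2$, and have divergence and curl in $W^{n-1,p}$. Then
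$$v=v'+\sum_{0<k\kappa<\gamma}c_ks_k,\qquad v'\in W^{n,p}(G),$$
where $v'$ and the $c_k$ are controlled by the norms of $v$, $\operatorname{div}v$ and $\operatorname{curl}v$.

*Proof.* Put $\Xi=\operatorname{div}v-i\operatorname{curl}v$.

*Step 1. For $n=2$ we may assume $\Xi/r\in L^p$.* Choose $\rho\in C_c^\infty(G_2\setminus\overline{G_1})$ with integral $1$. For $\varphi\in W^{1,p}$ put $m_\varphi(r)=\int\rho(y)\varphi(ry)\,dy$. Differentiating, and integrating by parts once for the second derivative, gives
$$|m_\varphi|\le C\langle\varphi\rangle_r,\qquad |m_\varphi'|+r|m_\varphi''|\le C\langle\nabla\varphi\rangle_r .$$
Regard $m_\varphi$ as a radial function on $G$. Poincaré's inequality gives
$$\langle\varphi-m_\varphi\rangle_r\le Cr\big(\langle\nabla\varphi\rangle_r+\langle m_\varphi'\rangle_r\big).$$
By (9), the functions $m_\varphi$, $m_\varphi'$, $rm_\varphi''$ and $(\varphi-m_\varphi)/r$ all lie in $L^p(G)$.

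Since $\nu_1\cdot\nu_2=-\cos\omega\ne0$, we can set
$$v_0=m_{\operatorname{div}v}\,\frac x2+m_{\operatorname{curl}v}\,\nabla^\perp\frac{(x\cdot\nu_1)(x\cdot\nu_2)}{2\,\nu_1\cdot\nu_2}.$$
The two linear fields here are tangential. Their (divergence, curl) pairs are $(1,0)$ and $(0,1)$. By the bounds above, $v_0\in W^{2,p}$, and $v_0$ vanishes for $r>2$.

The divergence and curl of $v-v_0$ are sums of terms $\varphi-m_\varphi$ and of terms $rm_\varphi'$ times smooth functions of $\theta$. Each such term lies in $W^{1,p}$, and in $L^p$ after division by $r$. Replace $v$ by $v-v_0$.

*Step 2. A particular solution.* Let $\sigma=\log r$. For a field $w$ put $W=\xi(w^1-iw^2)=r(w_r-iw_\theta)$. Then
$$(\partial_\sigma+i\partial_\theta)W=r^2(\operatorname{div}w-i\operatorname{curl}w),$$
and $w\cdot\nu=0$ means that $W$ is real on the edges. Writing $W=e^{\gamma\sigma}\tilde W$, we solve
$$(\partial_\sigma+\gamma+i\partial_\theta)\tilde W=\tilde\Xi:=e^{(2-\gamma)\sigma}\Xi\in W^{n-1,p}(\mathbb R\times(0,\omega)). \tag{10}$$

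Extend $\tilde\Xi$ by $\tilde\Xi(\sigma,-\theta)=\overline{\tilde\Xi(\sigma,\theta)}$, and then $2\omega$-periodically. The symbol $i\eta_1+\gamma-\eta_2$ vanishes only at $(0,\gamma)$, which is not in $\mathbb R\times\kappa\mathbb Z$. Cut off its reciprocal near that point. The result and its products with $\eta_1$ and $\eta_2$ are smooth Mikhlin multipliers on $\mathbb R^2$. By de Leeuw's restriction theorem [dL], they restrict to $L^p$ multipliers on the cylinder $\mathbb R\times(\mathbb R/2\omega\mathbb Z)$.

So (10) has a unique solution in $W^{1,p}$ of the cylinder. By uniqueness it has the same symmetry as $\tilde\Xi$, so it is real at $\theta=0$ and $\theta=\omega$. If $n=2$, we can differentiate in $\sigma$ and then use (10) to obtain $\tilde W\in W^{2,p}(\mathbb R\times(0,\omega))$.

The corresponding field $w$ satisfies $r^{j-n}\nabla^jw\in L^p(G)$ for $0\le j\le n$. It lies in $W^{n,p}(G_5)$, is tangential, and has the same divergence and curl as $v$.

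*Step 3. The remainder.* The field $d=v-w$ is tangential, divergence free and curl free. Hence $D=\xi(d^1-id^2)$ is holomorphic and extends across the edges by Schwarz reflection. As a function of $\xi^\kappa$ it has a Laurent expansion
$$D=\sum_{k\in\mathbb Z}d_k\xi^{k\kappa},\qquad d_k\in\mathbb R,\qquad |d_k|\,r^{k\kappa-1}\le\frac1\omega\int_0^\omega|d(r,\theta)|\,d\theta .$$
Since $d\in L^p(G_1)$, a coefficient $d_k$ can be nonzero only if $k\kappa>1-2/p$. By (H) this forces $k\ge0$. Taking $\varphi=\chi$ in (2) gives $0=(d,\nabla\chi)=-\omega d_0$.

Integrating the coefficient bound over $4<r<5$ gives $|d_k|\le C4^{-k\kappa}\|d\|_{L^p(G_5)}$. Thus $\sum_{k\kappa>\gamma}d_k\xi^{k\kappa-1}$ converges in $W^{n,p}(G_3)$. The remaining terms are multiples of the $S_k$ with $k\kappa<\gamma$. Since $S_k-s_k$ is smooth on $\overline{G_3}$, and $v$ and $s_k$ vanish for $r>2$, the lemma follows. ∎

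**Lemma 8.** Let $u\in L^p$, with $\operatorname{div}u,\ z[u]\in W^{1,p}$ and $u\cdot\nu=h\in W_p^{2-1/p}(\Gamma)$. The following hold, with the corresponding bounds.

1. $u\in W^{2,p}(G\setminus\overline{G_\varepsilon})$ for every $\varepsilon>0$.
2. $u\in W^{1,p}+\operatorname{span}\{s_k:0<k\kappa\le\beta-1\}$.
3. If $\omega\notin\frac\pi2\mathbb Z$ and $\beta\notin\kappa\mathbb Z$, then $u\in W^{2,p}+\operatorname{span}\{\hat s_k:0<k\kappa<\beta\}$.

*Proof.* Choose $H^{(j)}\in W^{2,p}(\mathbb R^2)$ with trace $h_j$ on $\Gamma_j$. Define $w\in W^{2,p}$ by $w\cdot\nu_j=H^{(j)}$ for $j=1,2$. Then $w\cdot\nu=h$. Subtracting $w$, we may assume that $u$ is tangential.

(1) Let $\eta$ be an edge cutoff. Reflect $\eta u$ across the edge, the tangential component evenly and the normal component oddly. The resulting field has divergence and curl in $L^p(\mathbb R^2)$, so it lies in $W^{1,p}$. Thus $u$ is $W^{1,p}$ outside every $G_\varepsilon$.

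It follows that $\eta u$ has divergence and curl in $W^{1,p}$. The same argument now applies to its tangential derivative. The second normal derivatives are recovered from the divergence and curl.

(2) By (1) it suffices to treat $v=\chi u$, which satisfies the same hypotheses. Choose $p_-<p<p_+$ close to $p$, both satisfying (H), such that $2-2/p_\pm\notin\kappa\mathbb Z$ and $W^{1,p_-}(G_3)\subset L^{p_+}(G_3)$.

Lemma 7, with $n=1$ and exponent $p_-$, gives $v\in L^{p_+}$. Then $\operatorname{div}v$ and $\operatorname{curl}v=z[v]-A\cdot v$ lie in $L^{p_+}$. Apply Lemma 7 again, with exponent $p_+$. Since $s_k\in W^{1,p}$ for $k\kappa>\beta-1$, we obtain $v-\sum_{k\kappa\le\beta-1}c_ks_k\in W^{1,p}$.

(3) Put $\tilde v=v-\sum_{k\kappa\le\beta-1}c_k\hat s_k$. By (8), $\tilde v$, $\operatorname{div}\tilde v$ and $z[\tilde v]$ lie in $W^{1,p}$. Hence so does $\operatorname{curl}\tilde v$. Lemma 7 with $n=2$ gives $\tilde v-\sum_{k\kappa<\beta}c_k'\,s_k\in W^{2,p}$.

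Near the vertex, $|\nabla s_k|$ is a nonzero multiple of $r^{k\kappa-2}$. Since $\tilde v\in W^{1,p}$, it follows that $c_k'=0$ for $k\kappa\le\beta-1$. For the other indices, (8) gives $\hat s_k-s_k\in W^{2,p}$. ∎

## 5. Proof of Theorem 2

A solution in $\mathbb S$ lies in $\mathbb E$ if and only if $u\in L^p(J;W^{2,p})$, because then $\nabla(A^\perp\!\cdot u)\in L^p$. Also, if $k\kappa\notin\{1,2\}$, then
$$|\nabla^2\hat s_k|\sim C_k\,r^{k\kappa-3}\quad\text{as }r\to0,\qquad C_k>0. \tag{11}$$
This is not in $L^p$ when $k\kappa\le\beta$. If $\omega\notin\frac\pi2\mathbb Z$, then $1,2\notin\kappa\mathbb Z$.

**(a)** Apply Lemma 8(3) at almost every time. By (11), the coefficients are unique, and they all vanish exactly when $u(t)\in W^{2,p}$. It remains to prove their regularity in time.

Fix $\mu=k\kappa<\beta$. Choose a vector field $\rho\in C_c^\infty(G_2\setminus\overline{G_1})$ with $\int\rho\cdot S_k=1$ that is orthogonal to:

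- all affine fields;
- the fields $S_l$ with $l\ne k$ and $l\kappa<\beta$;
- the fields $\nabla^\perp(x_i\psi_l)$ with $l\kappa<\beta$.

This is possible because these fields span a finite-dimensional space generated by homogeneous fields of degrees different from $\mu-1$.

For $r\le\frac12$ put $m(t,r)=r^{1-\mu}\int\rho(y)\cdot u(t,ry)\,dy$. Poincaré's and Hölder's inequalities give
$$|m(t,r)-c_k(t)|\le Cr^{3-\mu}\langle\nabla^2u_{\rm reg}(t)\rangle_r,\qquad |\partial_tm(t,r)|\le Cr^{1-\mu}\langle\partial_tu(t)\rangle_r .$$
The first bound is $O(r^{\beta-\mu})$. So $c_k=\lim_{r\to0}m(\cdot,r)$ is measurable, and hence so is $u_{\rm reg}$. Lemma 8 bounds both in $L^p$ in time. Comparing $c_k$ with $m(\cdot,r)$ gives
$$\|c_k(\cdot+r^2)-c_k\|_{L^p(0,T-r^2)}\le Cr^{3-\mu}\big\|\langle\nabla^2u_{\rm reg}\rangle_r+\langle\partial_tu\rangle_r\big\|_{L^p(J)} .$$
Raise this to the power $p$, multiply by $r^{-(\beta-\mu)p-1}$, and integrate over small $r$. Since $(3-\beta)p=2$, identity (9) bounds the result by the $p$-th power of the data norm. This is the required $W_p^{(\beta-\mu)/2}$ estimate.

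**(b)** Here $\kappa=2>\beta-1$. By Lemma 8(2), $u\in L^p(J;W^{1,p})$, and hence $\operatorname{curl}u\in L^p(J;W^{1,p})$. Since $\tau_1=\nu_2$, fact (F3) gives
$$(\operatorname{curl}u)_1=b_1-a_1(u\cdot\nu_2)_1\approx b_1-a_1h_2 .$$

Let $w\in L^p(J;W^{2,p})$ be any field with $w\cdot\nu=h$, for instance the one in the proof of Lemma 8. Then $w^2=-h_1$ on $\Gamma_1$ and $w^1=-h_2$ on $\Gamma_2$. Put $\zeta=\operatorname{curl}(u-w)$. By (F3),
$$\zeta_2\approx\zeta_1\approx b_1-a_1h_2+\partial_rh_1-\partial_rh_2 .$$
If $u\in\mathbb E_u$, we may take $w=u$, and (C4) follows.

Conversely, assume (C4). By (F2), the odd extensions of $\zeta_1$ and $\zeta_2$ lie in $L^p(J;W_p^{1-1/p}(\mathbb R))$. By the half-plane trace theorem there are functions of class $L^p(J;W^{2,p})$ as follows:

- $\tilde w^1$ on $\{x_2>0\}$, odd in $x_1$, with $-\partial_2\tilde w^1=\zeta_1$ on $\Gamma_1$;
- $\tilde w^2$ on $\{x_1>0\}$, odd in $x_2$, with $\partial_1\tilde w^2=\zeta_2$ on $\Gamma_2$.

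Then $v=u-w-\tilde w$ is tangential, and $\operatorname{curl}v$ has zero trace. Reflect $v$ across both axes. Its divergence extends evenly and its curl oddly, so both lie in $L^p(J;W^{1,p}(\mathbb R^2))$. Hence $v$ and $u$ lie in $L^p(J;W^{2,p})$.

**(c)** Put $u=t\hat s_1$ and $\Pi=A^\perp\!\cdot u$. By (8) this pair lies in $\mathbb S$, and $z[u]\in W^{1,p}(J\times G)$. It solves (1) with $g=h=0$ and $u_0=0$, with a force $f\in L^p(J\times G)$ given by (5), and with
$$b=z[u]|_\Gamma\in W_p^{1-1/p}(J\times\Gamma)\subset\mathbb F_\tau .$$
The function $b$ has bounded support and $|b|\le Ct$, so (C2) holds with $U=0$. Condition (C3) follows from (F3), and (C1) is trivial.

By (11), $u\notin\mathbb E_u$. Since the solution is unique in $\mathbb S\supset\mathbb E$, there is none in $\mathbb E$.

**(d)** If $\beta\notin\kappa\mathbb Z$, the estimate follows from (a). Let $\beta=k\kappa$. Choose $0\ne\eta\in C_c^\infty(-2,-1)$ and put
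$$v_m=\nabla^\perp\big(\eta(m^{-1}\log r)\,\psi_k\big),\qquad m\in\mathbb N .$$
Each derivative falling on the cutoff gains a factor $1/m$, and $r^{(\beta-3)p}=r^{-2}$. Hence, as $m\to\infty$,
$$\|\nabla^2v_m\|_p^p\ge cm,\qquad \|\Delta v_m\|_p^p\le Cm^{1-p},\qquad \|v_m\|_{W^{1,p}}\to0 .$$

The field $v_m$ is solenoidal and tangential, and its curl vanishes on $\Gamma$. So the only nonzero data of $(tv_m,0)\in\mathbb E$ are $f=v_m-t\Delta v_m$ and $b=t(A\cdot v_m)|_\Gamma$. They tend to zero in the data norm, because $A\cdot v_m\to0$ in $W^{1,p}(J\times G)$. The estimate therefore fails.

**(e)** By the equation and the definition of $\mathbb S$, the assertion $\Delta u,\nabla\Pi\in L^p$ is equivalent to $\nabla(A^\perp\!\cdot u)\in L^p$.

If $\beta<\kappa+1$, Lemma 8(2) gives $u\in L^p(J;W^{1,p})$, which suffices. If $a_1(\cdot,0)=a_2(\cdot,0)=0$, then $|A|\le Cr$. So $|\nabla(A^\perp\!\cdot s_k)|\le Cr^{\kappa-1}$, and Lemma 8(2) again suffices.

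In the remaining case take the solution from (c). For $r<1$,
$$|\nabla\Pi|=t\,|A(t,0)|\,\kappa|\kappa-1|\,r^{\kappa-2}+O(r^{\kappa-1}).$$
This is not in $L^p(J\times G_1)$, since $\beta\ge\kappa+1$ and $A(\cdot,0)\not\equiv0$. ∎

**Remarks.**

1. Proposition 6 holds for every time exponent $q$, and Lemma 8 is a fixed-time statement. So if $\beta<\kappa$ and $\omega\neq\pi/2$, the solution of Proposition 6 lies in $W^{1,q}(J;L^p)\cap L^q(J;W^{2,p})$ for all $1<q<\infty$. For $\omega=\pi/2$ and $h=b=0$, the proof of (b) at fixed time gives the same conclusion for all $p$.
2. For $\omega>\pi$ the field $\hat s_1$ is not in $H^1$. So on a non-convex wedge the solution of Theorem 1 need not be the variational solution with finite Dirichlet integral.

## 6. Proof of Theorem 3

The field $u^*=t\nabla^\perp\Psi$ lies in $W^{1,p}(J;L^p)$, because $\mu>1-2/p$. Away from the vertex it is a smooth solution of (1) with zero pressure.

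Suppose that $(u,\Pi)\in\mathbb E$ is a solution, and put $w=u-u^*$. Define functions of $(t,r)$ by integration over $0<\theta<\omega$:
$$X=\int w_r\cos\mu\theta,\qquad Y=\int w_\theta\sin\mu\theta,\qquad V=\int(\operatorname{curl}w)\sin\mu\theta,\qquad P=\int\Pi\cos\mu\theta .$$
We have $\partial_tw=\nabla^\perp\operatorname{curl}w-\nabla\Pi$ and $\operatorname{div}w=0$. Both $w_\theta$ and $\operatorname{curl}w$ vanish on the edges. Integrating by parts in $\theta$, and writing $'=\partial_r$, we obtain
$$(rX)'+\mu Y=0,\qquad (rY)'+\mu X=rV,\qquad X_t=-\frac\mu rV-P',\qquad Y_t=V'+\frac\mu rP .$$

Differentiating the first equation in time gives $(rP')'=\mu^2P/r$. So $P$ is a combination of $r^{\mu}$ and $r^{-\mu}$. Since $P'\in L^p(\mathbb R_+,r\,dr)$ for almost every $t$, we get $P=0$.

Consequently $y=X+Y$ satisfies $V=y'+(1+\mu)y/r$ and
$$y_t=\frac1r(ry')'-\frac{(1+\mu)^2}{r^2}\,y,\qquad y(0,\cdot)=0. \tag{12}$$
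The contribution of $u^*$ to $y$ is $-\frac\omega2t\chi'r^\mu$, which is smooth and supported in $1\le r\le2$.

Put $I(r)=\int_0^T|y|^{p-1}|y'|\,dt$. We have $W^{2,p}\subset L^\infty\cap W^{1,s}$ for some $s>2$, and $1/r\in L^{s'}(G_1)$. Hence $\int_0^1I\,dr<\infty$. Hölder's inequality also gives $\int_1^\infty I\,r\,dr<\infty$. So $rI(r)\to0$ along some sequence $r\to0$ and along some sequence $r\to\infty$.

Multiply (12) by $r|y|^{p-2}y$ and integrate over $(0,t)$ and between such radii. For $p<2$, first replace $|y|^{p-2}$ by $(y^2+\varepsilon)^{(p-2)/2}$ and let $\varepsilon\to0$. The interior terms on the right are nonpositive, and the boundary terms tend to zero. Therefore $y=0$.

Now $(rX)'=\mu X$, so $X=c(t)r^{\mu-1}$. Since $X\in L^p(\mathbb R_+,r\,dr)$, we get $X=0$. Thus
$$\int_0^\omega u_r\cos\mu\theta\,d\theta=-\frac{\omega\mu}2\,t\,r^{\mu-1}\qquad\text{for }r<1 .$$
Differentiating twice in $r$ gives $\int_0^\omega|\nabla^2u|\,d\theta\ge c\,t\,r^{\mu-3}$ with $c>0$, because $\mu\notin\{1,2\}$. Since $\mu\le3-2/p$, this contradicts $\nabla^2u\in L^p(J\times G)$.

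Finally, let $\pi<\omega<2\pi$, so that $\frac12<\kappa<1$. The hypotheses then hold with $\mu=\kappa$ if $p\le2$, and with $\mu=2\kappa$ if $p\ge2$. ∎
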